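\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hearing the weights of an arbitrary weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of the Laplace--Beltrami operator on functions determines the weights of a weighted projective space with its quotient metric. There is no restriction on the dimension or on the weights.
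\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge2$ and positive integers $N_1\le\dots\le N_d$, and let the circle act on the unit sphere of $\CC^d$ by rotating the $i$-th coordinate with speed $N_i$. The orbit space
\[
X=S^{2d-1}/S^1
\]
is the weighted projective space with weights $N_i$. A factor common to all the weights does not affect the orbits, so we normalize $\gcd(N_1,\dots,N_d)=1$. The round metric makes $X$ a Riemannian orbifold, and we write $\Delta_X\ge0$ for its Laplace--Beltrami operator on functions.

The problem of hearing the weights goes back to Abreu, Dryden, Freitas and Godinho \cite{ADFG}. Working with K\"ahler metrics, they recovered three pairwise coprime weights from the spectra on functions and $1$-forms. For the quotient metric, Guillemin, Uribe and Wang \cite{GUW} studied pairwise coprime weights by means of the wave trace. Their main result, Theorem 5.2 of \cite{GUW}, determines the weights when $d=3$ and leaves at most two possibilities when $d=4$. They also treat $d$ not a power of two, if $N_d\le2N_1$ and the sums $N_i+N_j$ are distinct. Later, Dryden, Guillemin and Sena-Dias \cite[\S7]{DGS} recovered distinct prime weights from the asymptotic equivariant spectrum. These results leave open the general question: \emph{does the spectrum of $\Delta_X$ determine the weights, whatever they are?}

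We show that it does. The weights may share factors and may be repeated, and every $d\ge2$ is allowed. In fact, once $d$ is known, it is enough to know which large eigenvalues have odd multiplicity.

We make no use of the exceptional closed geodesics, whose lengths are sensitive to the arithmetic of the weights. Modulo two, the spectrum agrees with the torus-invariant spectrum, as is familiar for surfaces of revolution \cite{E}, and the isotropy groups play no role in the latter. The eigenvalues form clusters, which we analyze by the averaging method of Weinstein \cite{W} and Guillemin \cite{G}. The averaged operator turns out to be, up to an error of order $-2$, a function of two commuting differential operators, and these are diagonalized by classical sphero-conal harmonics. This gives two terms of an expansion for the eigenvalues at the bottom of a cluster. The first is the spectrum of a harmonic oscillator. Modulo two it cannot tell two equal frequencies from one frequency twice as large, but the second term can.

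One distinction should be made. In \cite[\S2]{GUW} the Laplacian is realized as the restriction of the spherical Laplacian to circle-invariant functions. This differs from $\Delta_X$ by a first-order term, because the orbits have varying length. For the restricted operator the analogue of our theorem is false when $d=2$, and we do not settle it for general weights when $d\ge3$. We show in the appendix that the ambiguity left in \cite{GUW} for $d=4$ does not occur for that operator either.

The paper is arranged as follows. In \S2 we replace $\Delta_X$ by a Schr\"odinger operator on the sphere. The harmonics are described in \S3, and the eigenvalue expansion is derived in \S4. The main result is Theorem \ref{main}, proved in \S5.

\section{The Laplacian as a Schr\"odinger operator}

Let $A$ be the symmetric endomorphism of $\RR^{2d}=\CC^d$ that multiplies the $i$-th complex coordinate by $N_i^2/(N_1N_2)$. Denote its distinct eigenvalues by $c_1<\dots<c_s$ and its eigenspaces by $U_j\cong\CC^{m_j}$. Our goal is to recover the $c_j$ and $m_j$. Put
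\[
a=\frac{N_1}{N_2},\quad b=\frac{N_2}{N_1},\quad h=a+b,\quad
\tau=4\tr A-5h,\quad \beta_j=\frac1{c_j},
\]
where $\tr A=2\sum m_jc_j$. Thus $A$ acts by $a$ and $b$ on the first two complex coordinates, $ab=1$, and $\tau\ge3h>0$. Let $K=\prod O(U_j)$, and let $\TT\subset K$ be the diagonal torus of $U(d)$.

Functions on $X$ are circle-invariant functions on the sphere. The length of a generic orbit is proportional to $f^{1/2}$, where $f=\langle Ax,x\rangle$. Hence $\Delta_X$ is the operator of the form $\int|\nabla u|^2f^{-1/2}$ relative to $\int|u|^2f^{-1/2}$. The map $u\mapsto f^{-1/4}u$ conjugates it to the restriction of $\Delta+V$ to circle-invariant functions, where $\Delta\ge0$ is the spherical Laplacian and
\begin{equation}\label{V}
V=-f^{1/4}\Delta(f^{-1/4})
=d-\frac54-\frac{\tr A}{2f}+\frac54\,\frac{|Ax|^2}{f^2}.
\end{equation}

\begin{lemma}\label{parity}
The dimension of an eigenspace of $\Delta_X$ has the same parity as the dimension of its $\TT$-invariant subspace.
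\end{lemma}

\begin{proof}
Complex conjugation interchanges the weight spaces of the characters $\chi$ and $\chi^{-1}$ of $\TT$, and these characters are distinct unless $\chi=1$.
\end{proof}

We next average $V$ over great circles. Set
\[
g(z)=(A^{-1}-z)^{-1}=A+zA^2+\cdots,\qquad Q_z(x)=\langle g(z)x,x\rangle,
\]
and let $g_\mu(z)$, $1\le\mu\le2d$, be the diagonal entries of $g(z)$. For an oriented plane $\Pi\subset\RR^{2d}$ with orthonormal basis $x,\xi$, put $p_{\mu\nu}=x_\mu\xi_\nu-x_\nu\xi_\mu$. The determinant of $Q_z|_\Pi$ is
\[
D_\Pi(z)=\sum_{\mu<\nu}g_\mu(z)g_\nu(z)\,p_{\mu\nu}^2 .
\]
For any function $D$ of $z$ with $D(0)>0$, define
\begin{equation}\label{E}
\cE[D]=\tau-4(\tr A)\,D(0)^{-1/2}+5D'(0)D(0)^{-3/2}.
\end{equation}
Let $Z$ be the set of oriented planes with an orthonormal basis satisfying $Ax=ax$ and $A\xi=b\xi$. It is a single $K$-orbit, and on it $D_\Pi=y^2$, where
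\[
y(z)=\bigl((1-az)(1-bz)\bigr)^{-1/2}.
\]
We take $y$ holomorphic off $[a,b]$, with $y(0)=1$. Note that $\cE[y^2]=0$.

\begin{lemma}\label{minimum}
The mean of $V$ over the unit circle of $\Pi$ is $d-\frac54-\frac\tau8+\frac18\cE[D_\Pi]$. If $p_{12}=0$, then $\cE[D_\Pi]\ge0$, with equality only when $\Pi\in Z$.
\end{lemma}

\begin{proof}
The mean of $1/Q_z=1/f-z|Ax|^2/f^2+\cdots$ is $D_\Pi(z)^{-1/2}$. With \eqref{V} this gives the first assertion.

Write $a_\mu=g_\mu(0)$. If $\mu<\nu$ and $(\mu,\nu)\ne(1,2)$, then $a_\mu\ge a$ and $a_\nu\ge b$. So $p_{12}=0$ implies $D_\Pi(0)\ge1$ and
\[
D_\Pi'(0)=\sum_{\mu<\nu} a_\mu a_\nu(a_\mu+a_\nu)p_{\mu\nu}^2\ge hD_\Pi(0).
\]
Therefore $\cE[D_\Pi]\ge\tau(1-D_\Pi(0)^{-1/2})\ge0$. Equality forces $(a_\mu,a_\nu)=(a,b)$ whenever $p_{\mu\nu}\ne0$. Then the decomposable bivector $x\wedge\xi$ lies in $U_1\wedge U_2$ if $a<b$, and in $\Lambda^2U_1$ if $a=b$. In both cases $\Pi\in Z$.
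\end{proof}

\section{Sphero-conal harmonics}

The material of this section is classical, going back to Heine, Niven and Stieltjes. See \cite{V}, and \cite{HW} for the link with the Gaudin model. We prove it in the form we need.

Let $\cH_k$ be the space of spherical harmonics of degree $k$. Put $L_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$ and $\gamma(z)=\frac12\tr g(z)$, and let primes denote derivatives in $z$. The operator
\[
\cR(z)=-\sum_{\mu<\nu}g_\mu g_\nu L_{\mu\nu}^2+\gamma^2-2\gamma'
\]
preserves each $\cH_k$. Expanding the squares gives, on $\RR^{2d}$,
\begin{equation}\label{gaudin}
\cR(z)=\cG^2-2\cG'-Q_z\sum_\mu g_\mu\partial_\mu^2,
\qquad \cG(z)=\sum_\mu g_\mu x_\mu\partial_\mu+\gamma .
\end{equation}
In particular $\cR(z)$ commutes with $K$.

A \emph{label} of degree $k$ is a list of nonnegative integers $l_1,\dots,l_s$, $r_2,\dots,r_s$ with $\sum l_j+2\sum r_j=k$. We write $\ell_j=l_j+m_j-1$. Given a label, choose points $w_i$, exactly $r_j$ of them in $(\beta_j,\beta_{j-1})$, so as to maximize
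\[
\prod_{i,j}|w_i-\beta_j|^{l_j+m_j}\prod_{i<i'}|w_i-w_{i'}|^2 .
\]
The maximum is attained at distinct interior points, so
\begin{equation}\label{bethe}
\sum_j\frac{l_j+m_j}{\beta_j-w_i}+\sum_{i'\ne i}\frac2{w_{i'}-w_i}=0
\quad\text{for all }i.
\end{equation}
Set
\[
G(z)=\sum_j\frac{l_j+m_j}{\beta_j-z}+\sum_i\frac2{w_i-z},
\qquad R=G^2-2G'.
\]
By \eqref{bethe}, $R$ is regular at the $w_i$. Its only possible poles are the $\beta_j$, and
\begin{equation}\label{poles}
\lim_{z\to\beta_j}(z-\beta_j)^2R=\ell_j^2-1,\qquad
\lim_{z\to\infty}z^2R=(k+d-1)^2-1 .
\end{equation}

\begin{proposition}\label{harmonics}
For a given label, consider the span of the polynomials
\[
\psi=\prod_j\psi_j\,\prod_iQ_{w_i},
\]
where $\psi_j$ is a homogeneous harmonic polynomial of degree $l_j$ on $U_j$. The operator $\cR(z)$ acts on this span by the scalar $R(z)$, and $\cH_k$ is the direct sum of these spans over the labels of degree $k$.
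\end{proposition}

\begin{proof}
We use the identity $g(z)g(w)=(g(w)-g(z))/(w-z)$. It gives $\nabla Q_z\cdot\nabla Q_w=4(Q_w-Q_z)/(w-z)$. Hence the Euclidean Laplacian of $\psi$ is the sum over $i$ of $4\psi/Q_{w_i}$ times the left side of \eqref{bethe}, and $\psi\in\cH_k$.

The same identity gives $\cG\psi=G\psi+Q_z\chi_z$, where $\chi_z$ is polynomial in $x$ and rational in $z$. Modulo multiples of $Q_z$, it follows that
\[
\cG^2\psi\equiv G^2\psi+2Q_z'\chi_z,\qquad
\cG'\psi\equiv G'\psi+Q_z'\chi_z .
\]
By \eqref{gaudin}, the harmonic $(\cR(z)-R(z))\psi$ equals $Q_zp$ for a polynomial $p$ of degree less than $k$. It is therefore orthogonal to $p$ on the sphere. Since $Q_z>0$ for $z<\beta_s$, we get $p=0$.

Different labels have different functions $R$. Indeed, $R$ determines the $l_j$ by \eqref{poles}. If $G$ and $\tilde G$ give the same $R$, then $\delta=G-\tilde G$ is regular at $\beta_1$ and $2\delta'=(G+\tilde G)\delta$. As $G+\tilde G$ has a negative residue at $\beta_1$, this forces $\delta=0$. So the sum is direct. It is all of $\cH_k$ because the generating function of its dimensions is
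\[
(1-t^2)^{1-s}\prod_j\frac{1-t^2}{(1-t)^{2m_j}}=\frac{1-t^2}{(1-t)^{2d}}.\qedhere
\]
\end{proof}

The $\TT$-invariant polynomials are the polynomials in the squared moduli of the complex coordinates. So the $\TT$-invariant part of the span above has dimension $\prod_jM(m_j,l_j)$, where
\[
\sum_lM(m,l)\,t^l=(1-t^2)^{1-m}.
\]
We call a label \emph{admissible} if this dimension is not zero. Then $k$ and all the $l_j$ are even, and $l_j=0$ whenever $m_j=1$.

\section{The bottom of an eigenvalue cluster}

\subsection{Averaging}

Let $P=(\Delta+(d-1)^2)^{1/2}$. It acts on $\cH_k$ by $1/\hbar$, where from now on
\[
\hbar=\frac1{k+d-1}.
\]
The principal symbol of a zeroth-order pseudodifferential operator commuting with $P$ is a function on the Grassmannian of oriented planes. For $\cD(z)=P^{-2}\cR(z)$ it is $D_\Pi(z)$.

By Proposition \ref{harmonics}, $\cD(0)$ and $\cD'(0)$ commute. The first is elliptic and is positive on all but finitely many $\cH_k$; on those we replace it by the identity. Then \eqref{E} defines a self-adjoint operator $H=\cE[\cD]$ of order zero. Its eigenvalue for a label of large degree is $\cE[\hbar^2R]$, which we denote simply by $\cE$. Put
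\[
\Lambda=d-\frac54-(d-1)^2-\frac\tau8 .
\]

\begin{lemma}\label{average}
A unitary operator commuting with $K$ conjugates $\Delta+V$ to
\[
P^2+\Lambda+\tfrac18\bigl(H+P^{-2}W\bigr)
\]
modulo an operator of order $-4$. Here $W$ is self-adjoint, has order zero, and commutes with $P$ and $K$.
\end{lemma}

\begin{proof}
For a self-adjoint $F$ of order $m$, put $F(t)=e^{itP}Fe^{-itP}$. Let $\langle F\rangle$ be its mean over $[0,2\pi]$, and let $F^\sharp=\frac i{2\pi}\int_0^{2\pi}tF(t)\,dt$. Both have order $m$ by Egorov's theorem, and $[P,F^\sharp]=F-\langle F\rangle$. The skew-adjoint operator $S_F=\frac14(P^{-1}F^\sharp+F^\sharp P^{-1})$ has order $m-1$, and
\[
[P^2,S_F]=F-\langle F\rangle+\tfrac14P^{-1}[P,[P,F]]P^{-1}.
\]
The last term has order $m-2$. So conjugation by $\exp S_V$ turns $P^2+V$ into $P^2+\langle V\rangle+F$, with $F$ of order $-2$. Conjugation by $\exp S_F$ then replaces $F$ by $\langle F\rangle$, modulo order $-4$. All these operators commute with $K$.

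It remains to see that $\langle V\rangle-(d-\frac54-\frac\tau8)-\frac18H$ has order $-2$. Its principal symbol vanishes by Lemma \ref{minimum}. For the next term we use the calculus of subprincipal symbols; see \cite[\S1]{DG} and \cite{G}. Real self-adjoint differential operators of order zero or two have vanishing subprincipal symbol. This property passes to real powers of positive elliptic operators and to products of commuting operators, so it holds for $P$ and $H$. Since it holds for $P$, the equation $\dot V(t)=i[P,V(t)]$ transports the subprincipal symbol of $V(t)$ along the geodesic flow. Hence it holds for $\langle V\rangle$ too.
\end{proof}

\begin{lemma}\label{garding}
Let $F$ be a self-adjoint operator of order zero commuting with $P$, whose principal symbol vanishes on $Z$. For every $\epsilon>0$ there is a $C\ge1$ such that, for all large $k$,
\[
\pm F\le\epsilon+CH
\]
as quadratic forms on $\cH_k^\TT$. In particular $H\ge-o(1)$ on $\cH_k^\TT$.
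\end{lemma}

\begin{proof}
By Lemma \ref{minimum} and compactness, we can choose $C$ so that the symbols of $\epsilon/2+CH\mp F$ are positive on $\{p_{12}=0\}$. After adding a large multiple of $p_{12}^2$ they are positive everywhere. Now $p_{12}^2$ is the symbol of $-P^{-2}L_{12}^2$, which annihilates $\cH_k^\TT$. Finally, a self-adjoint operator with positive symbol is nonnegative modulo an operator of order $-1$, so it is at least $-O(\hbar)$ on $\cH_k$.
\end{proof}

The symbol of $W$ is $K$-invariant, so it has a constant value $\rho_0$ on $Z$. By Lemma \ref{garding}, on $\cH_k^\TT$ we have
\[
(1-C\hbar^2)H-\epsilon\hbar^2\le H+\hbar^2(W-\rho_0)\le(1+C\hbar^2)H+\epsilon\hbar^2 .
\]
The remainder in Lemma \ref{average} lies between two constant multiples of $P^{-4}$. The min-max principle now gives the following.

\begin{proposition}\label{cluster}
With finitely many exceptions, the eigenvalues $\lambda$ of $\Delta_X$ on $\TT$-invariant functions correspond, with multiplicity, to the eigenvalues $\cE$ of $H$ on the spaces $\cH_k^\TT$, in such a way that
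\[
\lambda=\hbar^{-2}+\Lambda+\tfrac18(\cE+\hbar^2\rho).
\]
Here $\cE$ and $\rho$ are bounded, and $\rho\to\rho_0$ whenever $k\to\infty$ and $\cE\to0$.
\end{proposition}

\subsection{The small eigenvalues of $H$}

Let $J=\{j:c_j>b\}$. For $j\in J$ define the positive numbers
\begin{gather*}
\sigma_j=\sqrt{(c_j-a)(c_j-b)}=\sqrt{c_j^2-hc_j+1},\qquad
\omega_j=(\tau+10c_j)\,\sigma_j,\\
\kappa_j=\tfrac12\sigma_j^2(\tau+20c_j)+\tfrac14(hc_j-2)(\tau+10c_j).
\end{gather*}
For an admissible label and $j\in J$, put $n_j=l_j+2r_j$ and $I_j=n_j+m_j$. We call $\bs=(n_j,l_j)_{j\in J}$ the \emph{state} of the label. Its entries are even, and $0\le l_j\le n_j$. With all sums taken over $J$, set
\begin{equation}\label{EB}
\begin{gathered}
E(\bs)=\sum\omega_jI_j,\qquad Y(\bs)=\sum\sigma_jI_j,\\
B(\bs)=\sum\kappa_j(\ell_j^2-I_j^2)+\tau Y(\bs)^2-2Y(\bs)E(\bs).
\end{gathered}
\end{equation}

There are two cases. If $a=b$, then $m_1\ge2$ and $J=\{2,\dots,s\}$. The label is determined by $k$ and $\bs$, since $l_1=k-\sum n_j$, and we put $t=0$. If $a<b$, then $m_1=1$, $l_1=0$, $c_2=b$ and $J=\{3,\dots,s\}$. The label is determined by $k$, $\bs$ and the number
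\[
t=\tfrac12(b^2-1)(\tau+10b)\,l_2(l_2+2m_2-2)\ge0 .
\]

\begin{proposition}\label{expansion}
Consider a sequence of admissible labels with $k\to\infty$.
\begin{enumerate}
\item[(a)] If $\cE/\hbar$ is bounded above, then only finitely many states occur, and
\[
\cE=\hbar E(\bs)+\hbar^2t+O(\hbar^2).
\]
\item[(b)] If $\bs$ and $t$ are fixed, then
\[
\cE=\hbar E(\bs)+\hbar^2\bigl(B(\bs)+t+B_*\bigr)+o(\hbar^2),
\]
where $B_*$ depends only on the weights.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=\hbar^2R$ and $u=\hbar G$, so that
\begin{equation}\label{riccati}
u^2-2\hbar u'=D .
\end{equation}
By \eqref{poles}, $D$ lies in a fixed finite-dimensional space of rational functions. Also $u(z)=\int(w-z)^{-1}d\mathfrak m(w)$, where $\mathfrak m$ is a positive measure of mass $1+\hbar$ carried by the $\beta_j$ and the $w_i$. Note that $\beta_1=b$, and that $\beta_j<a$ exactly when $j\in J$.

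\smallskip
\emph{Step 1: in both cases $D\to y^2$.} In case (a), apply Lemma \ref{garding} to $\cD(z)-y(z)^2$ for each real $z<\beta_s$.

In case (b), the mass of $\mathfrak m$ outside $[a,b]$ is $\hbar\sum I_j\to0$. Along a subsequence, $\mathfrak m$ converges weakly to a probability measure on $[a,b]$. By \eqref{riccati}, $D$ converges to the square of its transform. If $a=b$, this square is $y^2$. If $a<b$, it is a rational function, asymptotic to $z^{-2}$, with poles only at $a$ and $b$. These poles are at most simple by \eqref{poles}, because $l_1$ and $l_2$ are fixed. So the limit is again $y^2$.

In both cases \eqref{riccati} now shows that $u\to y$ for $z<\beta_s$. By Stieltjes inversion, every weak limit of $\mathfrak m$ is supported in $[a,b]$.

\smallskip
\emph{Step 2: for $j\in J$, the $w_i$ in $(\beta_j,\beta_{j-1})$ tend uniformly to $\beta_j$.} Fix a small $\epsilon>0$. On $[\beta_j+\epsilon,\beta_j+3\epsilon]$ we eventually have $D>0$. Since $u'>0$, \eqref{riccati} shows that $u$ has no zero there. But $u$ vanishes between any two of its poles. So this interval contains at most one $w_i$, and hence an open gap of length $\epsilon$ free of them.

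Suppose some $w_i<\beta_{j-1}$ lies to the right of the gap, and take the leftmost one. Multiply \eqref{bethe} by $\hbar$. The points to the left of $w_i$ have total mass $o(1)$ and lie at distance at least $\epsilon$, so they contribute $o(1)$. The points to the right contribute at least $(1-o(1))/\beta_1$. This is a contradiction.

\smallskip
\emph{Step 3: a quantization condition.} Put $\Xi=D/y^2-1$. By \eqref{poles} there are numbers $\zeta_j$ such that
\begin{equation}\label{Xi}
\begin{split}
\Xi=-\hbar^2&+\sum_{j\in J}\left(\frac{2\zeta_j}{1-c_jz}
+\frac{\hbar^2\sigma_j^2(\ell_j^2-1)}{(1-c_jz)^2}\right)\\
&+\hbar^2\sum_{j\notin J}\frac{(c_j^2-1)(\ell_j^2-1)}{1-c_jz}.
\end{split}
\end{equation}
Let $\|\Xi\|$ be the largest modulus of a coefficient in this partial fraction expansion. It tends to zero by Step 1.

Fix a small circle $\Gamma_j$ about each $\beta_j$, $j\in J$. Near these circles and near $z=0$, define $\eta=(1+\Xi)^{1/2}-1$. By Step 2, the mass of $\mathfrak m$ inside $\Gamma_j$ is eventually exactly $\hbar I_j$, and $u\to y$ uniformly near $\Gamma_j$. There \eqref{riccati} gives
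\[
y(1+\eta)=u-\hbar\,\frac{u'}u-\frac{\hbar^2}2\,\frac{(u')^2}{u^3}+O(\hbar^3).
\]
The function $y$ is holomorphic and nonzero inside $\Gamma_j$. So the integral of $u'/u$ over $\Gamma_j$ is eventually zero, and that of $(u')^2/u^3$ tends to zero. Therefore
\begin{equation}\label{quant}
-\frac1{2\pi i}\oint_{\Gamma_j}y\,\eta\,dz=\hbar I_j+o(\hbar^2).
\end{equation}
To evaluate such integrals we use the expansion at $\beta_j$,
\begin{equation}\label{yexp}
y=\frac{c_j}{\sigma_j}\Bigl(1-\frac{hc_j-2}{2\sigma_j^2}(1-c_jz)+\cdots\Bigr).
\end{equation}
Finally, put $\cT\varphi=\tau\varphi(0)+10\varphi'(0)$. Substituting $D=y^2(1+\eta)^2$ in \eqref{E} gives
\begin{equation}\label{Eeta}
\cE=\cT\bigl(\eta/(1+\eta)\bigr).
\end{equation}

\smallskip
\emph{Step 4: proof of} (a). Let $\delta=\hbar\sum I_j+\hbar^2(1+t)$. This tends to zero, since both $\|\Xi\|$ and the mass inside each $\Gamma_j$ do. Insert $\eta=\Xi/2+O(\|\Xi\|^2)$ in \eqref{quant}. As $0\le\ell_j<I_j$, we find
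\[
\zeta_j=\hbar\sigma_jI_j+O(\delta^2+\|\Xi\|^2).
\]
By \eqref{Xi}, $\|\Xi\|=O(\delta+\|\Xi\|^2)$, and so $\|\Xi\|=O(\delta)$. Now \eqref{Xi} and \eqref{Eeta} yield
\[
\cE=\hbar E(\bs)+\hbar^2t+O(\delta^2+\hbar^2).
\]
Since the $\omega_j$ are positive, an upper bound on $\cE/\hbar$ forces $\delta=O(\hbar)$. This proves (a).

\smallskip
\emph{Step 5: proof of} (b). Here $\delta=O(\hbar)$, and the estimates of Step 4 give $\eta=\hbar\eta_1+O(\hbar^2)$, where
\[
\eta_1=\sum_{j\in J}\frac{\sigma_jI_j}{1-c_jz}.
\]
Hence $\eta=\frac12(\Xi-\eta^2)=\frac12(\Xi-\hbar^2\eta_1^2)+O(\hbar^3)$. Define
\begin{gather*}
\varphi_j=\frac{\sigma_j^2}{2(1-c_jz)^2}+\frac{hc_j-2}{4(1-c_jz)},\\
\eta_2=-\frac12+\sum_{j\in J}(\ell_j^2-1-I_j^2)\varphi_j
+\sum_{j\notin J}\frac{(c_j^2-1)(\ell_j^2-1)}{2(1-c_jz)}.
\end{gather*}
By \eqref{Xi}, the rational function $\frac12(\Xi-\hbar^2\eta_1^2)-\hbar^2\eta_2$ is a linear combination of the $(1-c_jz)^{-1}$, $j\in J$. By \eqref{yexp}, $y\eta_2$ has no residue at $\beta_j$ for $j\in J$. So \eqref{quant} shows that the coefficients of the combination are $\hbar\sigma_jI_j+o(\hbar^2)$. Thus $\eta=\hbar\eta_1+\hbar^2\eta_2+o(\hbar^2)$, and \eqref{Eeta} becomes
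\[
\cE=\hbar\,\cT\eta_1+\hbar^2\,\cT(\eta_2-\eta_1^2)+o(\hbar^2).
\]
This is (b), because $\cT\eta_1=E(\bs)$, $\cT\varphi_j=\kappa_j$ and $\cT(\eta_1^2)=2Y(\bs)E(\bs)-\tau Y(\bs)^2$.
\end{proof}

\subsection{Weighted projective lines}

The case $d=2$ illustrates how these results will be used. Here $\tau=3h$, $J$ is empty, and $\cH_k^\TT$ is one-dimensional for even $k$. The large eigenvalues of odd multiplicity are therefore
\[
(k+1)^2-\frac14-\frac38\Bigl(\frac{N_1}{N_2}+\frac{N_2}{N_1}\Bigr)+O(k^{-2}),
\qquad k\text{ even}.
\]
They determine $N_1/N_2$, and hence both weights.

\section{Hearing the weights}

Let $\Sigma(X)$ be the set of eigenvalues of $\Delta_X$ of odd multiplicity.

\begin{theorem}\label{main}
Let $X$ and $X'$ be weighted projective spaces. If $\Delta_X$ and $\Delta_{X'}$ have the same spectrum, then $X$ and $X'$ have the same weights. More generally, this holds if $\dim X=\dim X'$ and the sets $\Sigma(X)$ and $\Sigma(X')$ differ by finitely many elements.
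\end{theorem}

The spectrum determines the dimension by Weyl's law, so it suffices to prove the second assertion. We call a quantity \emph{audible} if it is determined by $d$ and by $\Sigma(X)$ modulo finite sets. When two spaces are compared, primes refer to $X'$.

\subsection{The spectral invariants}

Let $E_0=\sum_Jm_j\omega_j$ and $Y_0=\sum_Jm_j\sigma_j$ be the values of $E$ and $Y$ at the zero state, and put $M(\bs)=\prod_JM(m_j,l_j)$. For $\Omega\ge0$ define
\[
\Phi_\Omega=\sum_{E(\bs)=E_0+\Omega}M(\bs)\,q^{B(\bs)-B(0)} .
\]
This is a finite sum of real powers of a formal variable $q$. Throughout this section, its coefficients are taken modulo two.

\begin{proposition}\label{audible}
The numbers $\tau$ and $E_0$, and all the $\Phi_\Omega$, are audible.
\end{proposition}

\begin{proof}
If $a=b$, put $e=m_1-2$ and $M_t=1$. If $a<b$, put $e=0$ and $M_t=M(m_2,l_2)$. For large even $k$, the label given by a pair $(\bs,t)$ accounts for
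\begin{equation}\label{mult}
M(\bs)\,M_t\binom{(k-\sum n_j)/2+e}{e}
\end{equation}
eigenvalues in Proposition \ref{cluster}. Modulo two this is a periodic function of $k$. Define the \emph{position} of the pair to be
\[
\bigl(E(\bs),\ B(\bs)+t+B_*+\rho_0\bigr)\in\RR^2 .
\]
Only finitely many pairs have positions in a given bounded set.

Fix $(E,v)\in\RR^2$. Take $\delta>0$ so small that no position $(E,v_1)$ satisfies $0<|v_1-v|\le\delta$. For even $k$, consider the interval
\begin{equation}\label{window}
\bigl|\,8(\lambda-\hbar^{-2}-\Lambda)-\hbar E-\hbar^2v\,\bigr|<\delta\hbar^2 .
\end{equation}
Apply Proposition \ref{expansion}(a) to the sequence of all labels with an eigenvalue in one of these intervals. Only finitely many states occur, and
\[
t=(E-E(\bs))(k+d-1)+O(1).
\]
Now $t$ takes only $O(\sqrt L)$ values below $L$. So the labels with $E(\bs)\ne E$ occur only for a set of $k$ of density zero. For the other labels $t$ is bounded, and Proposition \ref{expansion}(b) applies. Thus, for $k$ outside a set of density zero, the $\TT$-invariant eigenvalues in \eqref{window} are exactly those of the pairs at position $(E,v)$.

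Let $\chi_{E,v}(k)$ be the sum of \eqref{mult} over these pairs, modulo two. By Lemma \ref{parity}, it is the parity of the number of points of $\Sigma(X)$ in \eqref{window}, outside a set of $k$ of density zero. Being periodic, it is determined by this property.

The lexicographically first position, say $(E_0,v_0)$, belongs to the pair $(0,0)$ alone. Its function $\chi_{E_0,v_0}(k)=\binom{k/2+e}{e}$ is not identically zero. Together with the lower bound on $H$ in Lemma \ref{garding}, this shows that $\Lambda$ is the lower limit, for $\lambda\in\Sigma(X)$, of $\lambda$ minus the nearest perfect square. So $\Lambda$ and $\tau$ are audible. Hence so are all the $\chi_{E,v}$, and with them $E_0$ and $v_0$.

Write $\nabla\chi(k)=\chi(k)-\chi(k-2)$. Then $e$ is audible, as the largest integer with $\nabla^e\chi_{E_0,v_0}\ne0$. Since $\nabla^e$ turns the binomial coefficient in \eqref{mult} into $1$,
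\[
\sum_v\bigl(\nabla^e\chi_{E_0+\Omega,v}\bigr)\,q^{v-v_0}=\Phi_\Omega\cdot\sum_tM_t\,q^t .
\]
As $\Phi_0=1$, the case $\Omega=0$ determines the last factor. That factor has lowest term $1$, so it can be cancelled.
\end{proof}

We record two formulas. If $\Omega=\sum\omega_jn_j$ and $Y_1=\sum\sigma_jn_j$, then \eqref{EB} gives
\begin{equation}\label{Bdiff}
\begin{split}
B(\bs)-B(0)={}&\sum\kappa_j\bigl(l_j(l_j+2m_j-2)-n_j(n_j+2m_j)\bigr)\\
&+\tau Y_1^2-2(E_0+\Omega)Y_1-20Y_0\sum c_j\sigma_jn_j .
\end{split}
\end{equation}
In particular, the states with $n_j=2$ and all other $n_i=0$ contribute to $\Phi_{2\omega_j}$ the nonzero expression
\begin{equation}\label{two}
q^{\theta_j}\bigl(q^{-4m_j\kappa_j}+m_j-1\bigr),
\end{equation}
where
\[
\theta_j=-4\kappa_j+4\tau\sigma_j^2-4(E_0+2\omega_j)\sigma_j-40c_j\sigma_jY_0 .
\]

When $J\ne\emptyset$, we write $c,m,\sigma,\omega,\kappa$ for the quantities with index $j_0=\min J$. Since $\omega_j$ increases strictly with $c_j$, \eqref{two} shows that $2\omega$ is the least $\Omega>0$ with $\Phi_\Omega\ne0$. So $\omega$ is audible.

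The number of weights larger than $N_2$ is zero if $E_0=0$, one if $E_0=\omega$, and at least two otherwise. We can therefore treat these cases separately.

\subsection{At most one weight larger than $N_2$}

If there is none, then $\tau=3h+8(d-2)b$. Since $b$ increases with $h$, this determines $h$, and hence the weights.

If there is one, then $\tau=3h+8(d-3)b+8c$. Suppose $X'$ has the same $\tau$ and $\omega$, but $h'>h$. Then $b'>b$, so $b<c'<c$. It follows that
\[
c'^2-h'c'+1<c'^2-hc'+1<c^2-hc+1,
\]
and so $\omega'<\omega$, a contradiction. Thus $h$ is determined, and with it $c$ and the weights.

\subsection{At least two weights larger than $N_2$}

In this case $\tau\ge3h+8\sum_Jm_jc_j>16c$. We first look at the lowest terms of $\Phi_{n\omega}$.

\begin{lemma}\label{ray}
For large even $n$, let $v_n$ be the least exponent in $\Phi_{n\omega}$. Then
\[
v_n=-\alpha n^2+O(n),\qquad \alpha=\kappa+\sigma^2(\tau+20c).
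\]
In any bounded range of exponents, $q^{-v_n}\Phi_{n\omega}$ eventually agrees with
\begin{equation}\label{tower}
\sum_lM(m,l)\,q^{\kappa l(l+2m-2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bs_n$ be the state with $n_{j_0}=n$ and all other entries zero. By \eqref{Bdiff}, $B(\bs_n)=-\alpha n^2+O(n)$, and changing $l_{j_0}$ to $l$ adds $\kappa l(l+2m-2)$. Every other state $\bs$ with $E(\bs)=E:=E_0+n\omega$ has
\[
\Omega_1:=\sum_{j\ne j_0}\omega_jn_j\ge2\omega .
\]
It suffices to show that $B(\bs)-B(\bs_n)\to\infty$ uniformly over these states.

Both of the ratios $\sigma_j/\omega_j=1/(\tau+10c_j)$ and
\[
\frac{\kappa_j}{\omega_j^2}=\frac{\tau+20c_j}{2(\tau+10c_j)^2}
+\frac1{4(\tau+10c_j)}\Bigl(\frac a{c_j-a}+\frac b{c_j-b}\Bigr)
\]
decrease strictly with $c_j$. From the first we get, for a constant $\delta_1>0$,
\[
Y(\bs)+\delta_1\Omega_1\le Y(\bs_n)\le\frac E{\tau+10c}.
\]
In this range the derivative of $Y\mapsto\tau Y^2-2YE$ is at most $-20cE/(\tau+10c)$. So this part of $B$ is larger at $\bs$ than at $\bs_n$ by at least $\delta_2n\Omega_1$, with $\delta_2>0$.

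From the second ratio we get $\sum\kappa_jn_j^2\le\kappa n^2$. Also $\sum\kappa_jm_jn_j\le\kappa mn+C\Omega_1$, and $\sum\kappa_j\ell_j^2$ is smallest when all $l_j$ vanish. Altogether $B(\bs)-B(\bs_n)\ge(\delta_2n-2C)\Omega_1$.
\end{proof}

So $\alpha$ and the series \eqref{tower} are audible. The proof now takes three steps.

\smallskip
\emph{The numbers $c$ and $h$.} Using $hc-2=c^2-1-\sigma^2$ and $\sigma=\omega/(\tau+10c)$, we find $4\alpha=F(c)$, where
\[
F(x)=\omega^2\,\frac{5\tau+110x}{(\tau+10x)^2}+(x^2-1)(\tau+10x).
\]
The function $F$ is audible. Suppose $X'$ has the same invariants and $c<c'$. For $c\le x\le c'$ we have $x>1$, $\tau>16x$ and $\omega/(\tau+10x)\le\sigma<x$. Hence
\begin{align*}
\frac{dF}{dx}&=-\frac{\omega^2}{(\tau+10x)^2}\cdot\frac{1100x-10\tau}{\tau+10x}+2\tau x+30x^2-10\\
&\ge-\frac{940}{26}\,x^2+62x^2-10>0,
\end{align*}
which contradicts $F(c)=F(c')$. So $c$ is audible, and therefore so are $\sigma$ and $h=(c^2+1-\sigma^2)/c$. From now on, $\sigma_j$, $\omega_j$ and $\kappa_j$ are known functions of $c_j$.

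\smallskip
\emph{The numbers $m$ and $Y_0$.} The series \eqref{tower} equals $1$ if $m=1$, and has infinitely many terms otherwise. If $m,m'\ge2$ give the same series, then
\[
(l+m-1)^2-(l'+m'-1)^2=(m-1)^2-(m'-1)^2
\]
has infinitely many integer solutions, so $m=m'$. Thus $m$ is audible. Now $\Phi_{2\omega}$ equals \eqref{two} with $j=j_0$. Its least exponent $\theta_{j_0}-4m\kappa$ determines $Y_0$. So $\theta_j$ is also a known function of $c_j$.

\smallskip
\emph{The remaining weights.} Suppose some number larger than $b$ has different complex multiplicities as an eigenvalue of $A$ and of $A'$. Let $c_*$ be the least such number, and say the multiplicities are $m_*>m_*'\ge0$. Let $\omega_*,\kappa_*,\theta_*$ be the values of our known functions at $c_*$.

Compare $\Phi_{2\omega_*}$ for the two spaces. By \eqref{Bdiff}, the states with $n_j=0$ for all $c_j\ge c_*$ contribute equally to both. The other states contribute \eqref{two}. That expression vanishes for multiplicity zero, so in all cases
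\[
q^{-4m_*\kappa_*}+m_*-1=q^{-4m_*'\kappa_*}+m_*'-1 .
\]
This is impossible, because the first term has a smaller exponent than all the others.

Thus $A$ and $A'$ have the same eigenvalues above $b$, with the same multiplicities. Their remaining eigenvalues on $\CC^d$ are $a,b,\dots,b$, so $A=A'$. The ratios of the weights therefore agree, and by our normalization so do the weights. This proves Theorem \ref{main}. \qed

\appendix
\section{The restricted Laplacian}

Let $\Delta^0$ be the restriction of $\Delta$ to circle-invariant functions. Its spectrum is encoded by Molien's formula (compare \cite{HS}):
\begin{equation}\label{molien}
\sum_k\dim\cH_k^{S^1}z^k=\frac{1-z^2}{2\pi}\int_{-\pi}^{\pi}
\frac{d\theta}{\prod_i(1-2z\cos N_i\theta+z^2)} .
\end{equation}
For $d=2$, counting invariant monomials gives the value $\frac{1+z^n}{(1-z^2)(1-z^n)}$, with $n=N_1+N_2$. So the weights $(1,4)$ and $(2,3)$ give the same spectrum, and Theorem \ref{main} fails for $\Delta^0$.

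For four pairwise coprime weights, Theorem 5.2(2) of \cite{GUW} states that the spectrum determines the sums $N_i+N_j$, $i<j$. The following result decides between the two sets of weights that these sums may allow.

\begin{proposition}
Four pairwise coprime weights are determined by the spectrum of $\Delta^0$ together with the multiset of their pairwise sums.
\end{proposition}

\begin{proof}
Let $e_r$ be the elementary symmetric functions of the weights. The pairwise sums determine $e_1$, $e_2$ and $p=\prod_{i<j}(N_i+N_j)$. By \eqref{molien}, the spectrum determines
\[
\mathcal I(t)=\int_{-\pi}^\pi\frac{d\theta}{\prod_i(2\cosh t-2\cos N_i\theta)} .
\]
Let $t\downarrow0$. Away from $\theta=0$ at most one factor is small, by coprimality, so that region contributes $O(t^{-1})$. Near $\theta=0$ the $i$-th factor is
\[
(t^2+N_i^2\theta^2)\bigl(1+\tfrac1{12}(t^2-N_i^2\theta^2)+O(t^4+\theta^4)\bigr).
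\]
Put $\mathcal I_r=\int_\RR x^{2r}\prod_i(1+N_i^2x^2)^{-1}dx$. The substitution $\theta=tx$ gives
\[
\mathcal I(t)=\mathcal I_0\,t^{-7}
+\tfrac1{12}\bigl((e_1^2-2e_2)\mathcal I_1-4\mathcal I_0\bigr)t^{-5}+O(t^{-3}).
\]
So $\mathcal I_0$ and $\mathcal I_1$ are determined. By residues, $\mathcal I_1=\pi e_3/p$ and $\mathcal I_0=\pi(e_2e_3-e_1e_4)/p$. These give $e_3$ and $e_4$.
\end{proof}

\end{document}
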